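# Isomonodromy at every point of a generically semisimple Dubrovin–Frobenius manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reyes proved that the deformed connection is strongly isomonodromic along a caustic of type $I_2(m)\times A_1^{n-2}$ on which the metric is non-degenerate. We prove an isomonodromy theorem at an arbitrary point, with no assumption on the tangent algebra, the restricted metric or the Jordan type of $E\circ$. The formal exponents are rational, and all monodromy data are given by explicit formulas in the data at a nearby semisimple point. The Stokes matrix determines how the tangent algebra splits into local factors. We also determine the exponents and Stokes blocks for the components of the caustic on which $E\circ$ is diagonalizable, and construct components on which any number of idempotents is lost.

## 1. Introduction

Let $(M,\circ,e,E,\eta)$ be a connected, generically semisimple Dubrovin–Frobenius manifold of dimension $n$ and charge $d$. Its *caustic* $\mathcal K$ is the set of non-semisimple points. In flat coordinates put
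$$U=E\circ,\qquad C=\sum_k(\partial_k\circ)\,dt^k,\qquad \mu=\tfrac{2-d}{2}-\nabla E .$$
Then $U$ and $C$ are $\eta$-symmetric, $\mu$ is constant and $\eta$-skew, and
$$dC=0,\qquad C\wedge C=0,\qquad [C,U]=0,\qquad dU=C+[C,\mu].\tag{1}$$
These identities express the integrability of the system
$$\partial_zY=\Bigl(\frac{\mu}{z}-U\Bigr)Y,\qquad d_tY=-zCY.\tag{2}$$

### 1.1 Previous results

Call a point *tame* if $U$ has $n$ distinct eigenvalues there.

- Dubrovin [Du] proved that the monodromy data of (2) are locally constant on the tame locus.
- Cotti, Dubrovin and Guzzetti [CDG] extended this to all semisimple points. They proved that $S_{ij}=0$ when the eigenvalues $u_i,u_j$ coalesce at such a point. See also [G1, Sa2], and [Sa1] for families that are assumed to have a formal decomposition.
- Reyes [R, §§5–6] proved strong isomonodromy along $\mathcal K$ near a point of type $I_2(m)\times A_1^{n-2}$, assuming that $\eta|_{\mathcal K}$ is non-degenerate. He found the formal exponents $\pm\frac{m-2}{2m},0,\dots,0$. He asked whether these results extend when more than one idempotent is lost.
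- Guzzetti [G2] treated deformations with a diagonal leading term of fixed multiplicities, and applied this to the same caustics.

At an arbitrary point $U$ can have Jordan blocks, so even the shape of a formal solution is not clear in advance. Absence of ramification and rationality of the exponents are known in geometric settings, such as unfoldings of singularities and small quantum connections of monotone symplectic manifolds [PS, Ch]. Here we deduce both from generic semisimplicity alone.

### 1.2 Notation

Fix any $p\in M$. Write $T_pM=A^{(1)}\oplus\dots\oplus A^{(l)}$ with $A^{(\alpha)}$ a local algebra of dimension $n_\alpha$. By [He, Thm. 2.11], the germ of $F$-manifold is a product $(M,p)=\prod_\alpha(M_\alpha,p_\alpha)$, with $e=\sum e_\alpha$ and $E=\sum E_\alpha$.

Put $P_\alpha=e_\alpha\circ$. Let $\chi_\alpha(\lambda,t)$ be the characteristic polynomial of $U$ on $\operatorname{im}P_\alpha$, and let $v_\alpha(t)$ be the mean of its roots. The polynomial $\chi_\alpha$ depends on $t$ only through $t_\alpha\in M_\alpha$, and the flow of $e_\alpha$ translates its roots with unit speed. The *stratum of $p$* is the analytic set
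$$\Sigma=\{t:\ \chi_\alpha(\lambda,t)=(\lambda-v_\alpha(t))^{n_\alpha}\text{ for all }\alpha\}.$$
It contains every nearby point with as many local factors as $p$. It also contains every nearby point where $U$ has as many distinct eigenvalues as at $p$. It may be singular, the $v_\alpha$ may coalesce on it, and the Jordan type of $U$ may vary on it. Let $Z\subset\Sigma$ be the local leaf through $p$ of the commuting fields $e_\alpha$. The $v_\alpha$ are coordinates on $Z$.

Call a point *admissible* if distinct eigenvalues of $U$ have distinct imaginary parts. Rotating $z$ amounts to rescaling $\circ$, so we may assume that $p$ is admissible. This is the usual choice of an admissible line.

Tame points are dense, and near such a point $U=\sum u_i\Pi_i$ and $C=\sum\Pi_i\,du_i$ with rank one projectors $\Pi_i$. Let $q$ be tame, admissible and close to $p$. Order its eigenvalues by $\operatorname{Im}u_1<\dots<\operatorname{Im}u_n$, and choose eigenvectors $f_i$ with $\eta(f_i,f_i)=1$.

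By [Du], for each $\nu\in\mathbb Z$ there is a unique fundamental solution $Y^q_\nu=(y_{\nu,1},\dots,y_{\nu,n})$ of (2) with $y_{\nu,i}(z,q)e^{zu_i}\to f_i$ in a sector slightly larger than $|\arg z-\nu\pi|\le\pi/2$. These solutions satisfy
$$Y^q_{\nu+1}=Y^q_\nu S^{(\nu)},\qquad S^{(2k)}=S,\qquad S^{(2k+1)}=S^{-T},\qquad Y^q_{\nu+2}(e^{2\pi\mathrm i}z)=Y^q_\nu(z).\tag{3}$$
Here $S$ is the upper unitriangular *Stokes matrix at $q$*.

Let $c_a$ be the distinct eigenvalues of $U(p)$. Define two partitions of $\{1,\dots,n\}$:
$$J_\alpha=\{i: f_i\in\operatorname{im}P_\alpha(q)\},\qquad I_a=\bigcup_{v_\alpha(p)=c_a}J_\alpha .$$
So $I_a$ is the interval of indices with $u_i$ close to $c_a$. For a matrix $X$, let $X^\circ$ be its block diagonal part for the partition $\{I_a\}$. Let $S_\alpha$ be the $J_\alpha\times J_\alpha$ submatrix of $S$. Let $\Lambda(t)$ be the diagonal matrix with entry $v_\alpha(t)$ in the positions $J_\alpha$.

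### 1.3 Results

**Theorem A (isomonodromy).** *Every $p\in M$ has arbitrarily small neighbourhoods $W$ on which the following holds, for some $\varepsilon>0$. For every tame admissible $q\in W$ there exist*

- *fundamental solutions $Y_\nu$ of (2), $\nu\in\mathbb Z$, holomorphic in $(\log z,t)\in\mathbb C\times W$,*
- *a constant matrix $B=\bigoplus B_\alpha$, block diagonal for the partition $\{J_\alpha\}$,*
- *a formal series $\hat G=\sum_{k\ge-N}G_k(t)z^{-k}$ with holomorphic coefficients, invertible as a Laurent series over $\Sigma\cap W$,*

*with the following properties.*

1. *$Y_\nu\,e^{z\Lambda}z^{-B}\sim\hat G$ as $z\to\infty$ in $|\arg z-\nu\pi|\le\frac\pi2+\varepsilon$, locally uniformly in $t\in\Sigma\cap W$.*
2. *$Y_\nu=Y^q_\nu K_\nu^{-1}$, where $K_0=I$ and $K_{\nu+1}=K_\nu(S^{(\nu)})^\circ$. Hence the Stokes matrices along $\Sigma$ are the constants*
$$\mathbb S^{(\nu)}=Y_\nu^{-1}Y_{\nu+1}=K_\nu S^{(\nu)}K_{\nu+1}^{-1}.$$
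*In particular $\mathbb S^{(0)}=S(S^\circ)^{-1}$.*
3. *The formal monodromy is $e^{2\pi\mathrm iB_\alpha}=S_\alpha^TS_\alpha^{-1}$, and all eigenvalues of $B$ are rational.*
4. *There is a fundamental solution $Y_L$ of (2) in Levelt form at $z=0$ with constant exponents. The central connection matrix $Y_0^{-1}Y_L$ is constant and equals the one at $q$.*

**Theorem B (the Stokes matrix detects the local factors).** *Join $i<j$ by an edge if they lie in the same $I_a$ and $S_{ij}\ne0$. The connected components of this graph are exactly the sets $J_\alpha$. In particular,*
$$p\text{ is semisimple}\iff S^\circ=I\iff e^{2\pi\mathrm iB}=I .$$

The implication "semisimple $\Rightarrow S^\circ=I$" is the vanishing theorem of [CDG]. Theorem B extends it to all points and proves its converse. Theorems A(3) and B are abstract versions of two classical facts about an isolated singularity: the monodromy theorem and the connectedness of the Dynkin diagram.

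If $U(p)$ is diagonalizable, the field $E'_\alpha=E_\alpha-v_\alpha(p)e_\alpha$ vanishes at $p_\alpha$. Let $w_{\alpha,1},\dots,w_{\alpha,n_\alpha}$ be the eigenvalues of its linear part, and let $\bar w_\alpha$ be their mean. These *weights* do not involve the metric.

**Theorem C (exponents from the multiplication).** *Suppose that $U(p)$ is diagonalizable. Then the formal monodromy has finite order. After multiplying all $Y_\nu$ on the right by one constant matrix $R=\bigoplus R_\alpha$, Theorem A(1) holds with*
$$B=\operatorname{diag}(\bar w_\alpha-w_{\alpha,j}),\qquad \hat G|_Z=G_0(t)+O(z^{-1}),\qquad \det G_0\neq0 .$$

At a point of type $I_2(m)\times A_1^{n-2}$ we have $Z=\Sigma=\mathcal K$, and the weights of the first factor are $1$ and $2/m$. So Theorems A and C recover Reyes's results. They do so without his assumption on the metric, and they allow further coalescence along $\mathcal K$. Taking traces in A(3) also gives $S_{ij}=\pm2\cos(\pi/m)$ for the two merging indices.

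**Theorem D (components of the caustic).**

1. *Suppose that $U$ is diagonalizable on a non-empty open subset of $\mathcal K$. At a generic point of that subset, $(M,p)=M_1\times A_1^{n-k}$ with $M_1$ irreducible of dimension $k\le3$. If $k=2$, then $M_1=I_2(m)$. If $k=3$, the exponents of $M_1$ are $-\frac12,0,\frac12$, and for suitable signs of the $f_i$*
$$S_1=\begin{pmatrix}1&2&2\\0&1&2\\0&0&1\end{pmatrix}.$$
2. *The case $k=3$ occurs. Moreover, for every $k\ge3$ there is a $k$-dimensional generically semisimple Dubrovin–Frobenius manifold with a hypersurface along which the tangent algebra is local and $U$ is generically not diagonalizable.*

**Laurent series are necessary in Theorem A.** Suppose that (2) has a formal solution $\hat Gz^Be^{-z\Lambda}$ along a submanifold $Z'\ni p$, with $B$ constant and $\hat G$ an invertible power series. The leading terms give $C|_{Z'}=G_0\,d\Lambda\,G_0^{-1}$. So $T_pZ'$ consists of semisimple elements, and $\dim Z'\le l$. If $Z'$ is open in $\mathcal K$, this forces $l=n-1$, which is Reyes's case.

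**Generic semisimplicity is necessary for rationality.** The potential $\frac12t_1^2t_2$ with $E=t_1\partial_1+(1-d)t_2\partial_2$ has exponents $\pm d/2$ at the origin, for any $d\in\mathbb C$.

When $U(p)$ is not diagonalizable, we compute the formal monodromy from $S$. We do not claim that the multiplication alone determines it.

We use the Laplace transform, following [BJL, Du] and, at semisimple coalescence points, [G1, Sa2]. The steps that reach non-semisimple points are Lemmas 1, 3 and 4 and the residue formula (9).

## 2. The dual system

### 2.1 Neighbourhoods

Put $\Delta_\alpha=\{(\lambda,t):\chi_\alpha(\lambda,t)=0\}$ and $\Delta=\bigcup\Delta_\alpha$. Near $(c_a,p)$, the map
$$(\lambda,t)\mapsto\bigl(\lambda,\exp(-(\lambda-c_a)e)\,t\bigr)$$
is biholomorphic. It takes $\Delta_\alpha$ to $\{\chi_\alpha(c_a,t)=0\}$, which is a condition on $t_\alpha$ alone. So $(c_a,p)$ has a neighbourhood $\mathcal N_a$ with
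$$\mathcal N_a\setminus\Delta\ \cong\ \text{disc}\times\prod_\alpha\bigl(\text{ball in }M_\alpha\setminus\{\chi_\alpha(c_a,\cdot)=0\}\bigr).\tag{4}$$

Choose $\rho>0$ and a product of coordinate balls $W=\prod W_\alpha$ such that, with $D_a=\{|\lambda-c_a|<5\rho\}$:

- $|\operatorname{Im}(c_a-c_b)|>10\rho$ for $a\ne b$;
- $D_a\times W\subset\mathcal N_a$ for all $a$;
- for $t\in W$, the roots of $\chi_\alpha$ are at distance less than $\rho$ from $v_\alpha(p)$.

Fix $q\in W$ tame and admissible. Each principal minor of $S-\kappa S^T$ is a polynomial in $\kappa$ with constant term $1$. So we can choose a **rational** $s\in(0,1)$ such that all principal minors of
$$Q=S-\kappa S^T,\qquad\kappa=e^{-2\pi\mathrm is},$$
are non-zero.

### 2.2 Regularity

On $(\mathbb C\times W)\setminus\Delta$ consider the system
$$d\phi=\omega\,(s-1-\mu)\,\phi,\qquad \omega=(\lambda-U)^{-1}(d\lambda-C).\tag{5}$$
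By (1), $\omega\wedge\omega=0$ and $d\omega=-\omega\mu\wedge\omega$. Hence (5) is integrable. Its solutions grow at most polynomially as $\lambda\to\infty$ in sectors, locally uniformly in $t$.

Near a tame point, $\omega=\sum\Pi_i\,d\log(\lambda-u_i)$. The residue $\Pi_i(s-1-\mu)$ has image $\mathbb Cf_i$ and trace $s-1\notin\mathbb Z$. So near $\lambda=u_i$ the $\lambda$-equation has a fundamental matrix
$$H_i(\lambda)\operatorname{diag}\bigl((\lambda-u_i)^{s-1},1,\dots,1\bigr),\tag{6}$$
where $H_i$ is holomorphic and invertible, and the first column of $H_i(u_i)$ is $f_i$. The local monodromy therefore has finite order, and the solutions that it fixes are holomorphic at $u_i$.

**Lemma 1.** *For every $t\in W$, the $\lambda$-equation in (5) has only regular singularities.*

*Proof.* We use Deligne's theorem [De, II.4.1]. It says that if an integrable meromorphic connection is regular along a dense open subset of its polar hypersurface, then it is regular on every holomorphic disc not contained in that hypersurface. The projection $\Delta\to W$ is finite, so the points of $\Delta$ over tame points are dense in $\Delta$. At those points (5) is logarithmic. ∎

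### 2.3 Laplace transforms at $q$

For a solution $\phi$ of (5) and a contour $\gamma$, put
$$\mathcal L_\gamma\phi=\frac{z^s}{\Gamma(s)}\int_\gamma e^{-z\lambda}\phi(\lambda,t)\,d\lambda .$$
Suppose that $\gamma$ avoids the eigenvalues and that both its ends go to infinity in directions where $e^{-z\lambda}$ decays. Then $\mathcal L_\gamma\phi$ solves (2). This follows by integration by parts from $(\lambda-U)\partial_\lambda\phi=(s-1-\mu)\phi$ and $d_t\phi=-C\partial_\lambda\phi$.

At $t=q$, let $\Omega$ be the $\lambda$-plane cut along the rays $u_i+\mathbb R_{\ge0}$. Let $V$ be the space of solutions on $\Omega$. We identify its elements with germs of solutions of (5). Let $\phi_i\in V$ be the first column of (6), with $\arg(\lambda-u_i)\in(-2\pi,0)$.

Denote boundary values on the lower and upper sides of a cut by $\phi^-$ and $\phi^+$. By (6), on the $i$-th cut we have $\phi^--\phi^+=\ell_i(\phi)\phi_i^-$ for a linear form $\ell_i$ on $V$, and $\ell_i(\phi_i)=1-\kappa$. The monodromy around $u_i$ is
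$$T_i\phi=\phi+\kappa^{-1}\ell_i(\phi)\,\phi_i .$$

Let $\mathcal H_i$ be the contour that comes in along the upper side of the $i$-th cut and leaves along its lower side. The next lemma is classical [BJL]. We include the proof to fix conventions.

**Lemma 2.** *We have $\mathcal L_{\mathcal H_i}\phi=\ell_i(\phi)\,y_{0,i}$ and $\ell_i(\phi_j)=Q_{ij}$. In particular $\phi_1,\dots,\phi_n$ is a basis of $V$.*

*Proof.* Consider the transform of $\phi_i$ along the ray $\arg(\lambda-u_i)=-\nu\pi$. It is a multiple of a transform around that ray, so it solves the $z$-equation. By Watson's lemma and small rotations of the ray, it equals $y_{\nu,i}$. The case $\nu=0$ gives the first formula.

Now take the ray going left from $u_j$ in $\Omega$. It gives $y_{1,j}$ for $\arg z=\pi$, and $\kappa\,y_{-1,j}$ for $\arg z=-\pi$. Continue these two functions to $\arg z=0$ by bending the ray downwards and upwards respectively, and then pushing it onto the cuts. This gives
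$$y_{1,j}=y_{0,j}+\sum_{i<j}\ell_i(\phi_j)y_{0,i},\qquad \kappa\,y_{-1,j}=\kappa\,y_{0,j}-\sum_{i>j}\ell_i(\phi_j)y_{0,i}.$$
Compare with $Y^q_1=Y^q_0S$ and $Y^q_{-1}=Y^q_0S^T$. ∎

### 2.4 Separating the local factors

Let $V_\alpha$ be the span of the $\phi_j$ with $j\in J_\alpha$, and let $a$ be the index with $J_\alpha\subset I_a$.

**Lemma 3.**

1. *The loops defining $T_i$, $i\in I_a$, generate $\pi_1((D_a\times W)\setminus\Delta)$.*
2. *If $j\in J_\alpha$ and $i\in I_a\setminus J_\alpha$, then $Q_{ij}=Q_{ji}=0$. Thus $S^\circ=\bigoplus_\alpha S_\alpha$.*
3. *The space $V_\alpha$ extends to a local system of holomorphic functions on $(D_a\times W)\setminus\Delta_\alpha$.*

*Proof.* (1) Over the tame locus, $(D_a\times W)\setminus\Delta$ is a fibre bundle with the section $\lambda=c_a-4\rho$. Its fundamental group is generated by loops in the fibre over $q$ and loops in the section. This group surjects onto $\pi_1((D_a\times W)\setminus\Delta)$, because we have only removed a proper analytic subset. The loops in the section become trivial, since $W$ is simply connected.

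(2) Let $i\in J_\beta$ with $\beta\neq\alpha$. The loops defining $T_i$ and $T_j$ are meridians of $\Delta_\beta$ and $\Delta_\alpha$. They lie in different factors of the fundamental group of the product (4), so $T_i$ and $T_j$ commute. Then $T_i$ preserves $\operatorname{im}(T_j-1)=\mathbb C\phi_j$. Since $\phi_i$ and $\phi_j$ are independent, $\ell_i(\phi_j)=0$. By symmetry $\ell_j(\phi_i)=0$.

(3) By (1) and (2), $V_\alpha$ is invariant under monodromy, and $T_i$ acts trivially on it for $i\in I_a\setminus J_\alpha$.

Let $\beta\ne\alpha$. Each irreducible component of $\Delta_\beta\cap(D_a\times W)$ is finite over $W$, hence maps onto $W$. It therefore contains some $(u_i,q)$ with $i\in J_\beta$. Its meridians are all conjugate, so they all act trivially on $V_\alpha$.

Consequently the branches of elements of $V_\alpha$ are single-valued near every point of $\Delta\setminus\Delta_\alpha$. By (6) they extend holomorphically across those points that lie over the tame locus. The remaining points have codimension at least two, so Hartogs' theorem applies. ∎

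### 2.5 Quasi-unipotence

The next lemma is a case of Kashiwara's theorem on quasi-unipotent constructible sheaves [Ka]. We recall the short argument.

**Lemma 4.** *At $t=p$, the eigenvalues of the monodromy of (5) around $c_a$ are roots of unity.*

*Proof.* Take a small disc $\mathbb D\subset W$ through $p$ whose other points are tame. In the surface $D_a\times\mathbb D$, the meridians of the curve cut out by $\Delta$ have monodromy of finite order.

Blow up $(c_a,p)$, and continue until the total transform of the union of this curve with $D_a\times\{p\}$ has simple normal crossings. Let $\mathcal E_k\cong\mathbb P^1$ be the exceptional curves, with $\mathcal E_k^2=-b_k$, and let $\gamma_k$ be the monodromy around $\mathcal E_k$. The monodromy in the statement is conjugate to one of the $\gamma_k$.

Consider the normal circle bundle of $\mathcal E_k$, with the fibres over the crossing points removed. Its fundamental group shows that $\gamma_k$ commutes with the monodromies around the curves crossing $\mathcal E_k$, and that their product is $\gamma_k^{b_k}$.

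Let $\psi:\mathbb C^*\to\mathbb R$ be any group homomorphism. Let $x_k$ be the maximum of $\psi$ on the eigenvalues of $\gamma_k$. Take determinants of the product relation on a generalized eigenspace of $\gamma_k$ that realizes this maximum. The non-exceptional curves contribute zero, so
$$b_kx_k\le\sum_{j\ne k,\ \mathcal E_j\cap\mathcal E_k\ne\emptyset}x_j .$$

Thus $x=\sum x_k\mathcal E_k$ satisfies $x\cdot\mathcal E_k\ge0$ for all $k$. Its positive part $x^+$ then satisfies $0\le x\cdot x^+\le (x^+)^2$. The intersection form is negative definite, so $x^+=0$.

Applying this to $\psi$ and $-\psi$ shows that every $\psi$ vanishes on the eigenvalues. They are therefore torsion elements of $\mathbb C^*$. ∎

## 3. Proof of Theorem A

**Expansion of the dual solutions.** Let $Q_\alpha$ be the $J_\alpha\times J_\alpha$ block of $Q$. Put $\Phi_\alpha=(\phi_j)_{j\in J_\alpha}\,Q_\alpha^{-1}$ and $\xi=\lambda-v_\alpha(t)$.

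The set $\{2\rho<|\xi|<4\rho,\ t\in W\}$ lies in $(D_a\times W)\setminus\Delta$. Continue $\Phi_\alpha$ to its universal cover, starting from $\Omega$ at $\arg\xi=-\pi$. By Lemma 3 there is a constant matrix $L_\alpha$ with
$$\Phi_\alpha=F_\alpha(\xi,t)\,\xi^{L_\alpha},\qquad F_\alpha=\sum_{k\in\mathbb Z}F_{\alpha,k}(t)\xi^k,$$
where the $F_{\alpha,k}$ are holomorphic on $W$. By Lemma 4 the eigenvalues of $L_\alpha$ are rational.

Let $t\in\Sigma\cap W$. By Lemma 3(3), $F_\alpha(\cdot,t)$ is holomorphic on $0<|\xi|<4\rho$. By Lemma 1 it has at most a pole at $\xi=0$.

The order of this pole is locally bounded on $\Sigma$. Indeed, the analytic sets
$$\{t: F_{\alpha,k}(t)=0\text{ for all }\alpha\text{ and all }k<-N\},\qquad N\in\mathbb N,$$
cover $\Sigma\cap W$. By Baire's theorem, each irreducible component lies in one of them. Only finitely many components meet a relatively compact subset of $W$. We state the theorem on a relatively compact product of balls in $W$, and there a single $N$ suffices.

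**The solutions.** Let $\mathcal H(\vartheta)$ be the contour that comes from infinity along $\arg\xi=-\vartheta-2\pi$, runs counterclockwise around $|\xi|=3\rho$, and leaves along $\arg\xi=-\vartheta$. For small $\varepsilon$, it avoids all eigenvalues whenever $t\in W$ and $|\vartheta-\nu\pi|\le2\varepsilon$.

The integrals $\mathcal L_{\mathcal H(\vartheta)}\Phi_\alpha$ converge for $|\arg z-\vartheta|<\pi/2$. For fixed $\nu$ they glue to a solution $Y_{\nu,\alpha}$ of (2), which extends to all $\log z$. Let $Y_\nu$ be the matrix with columns $Y_{\nu,\alpha}$ in the positions $J_\alpha$.

Hankel's formula reads
$$\frac1{\Gamma(s)}\int_{\mathcal H(\vartheta)}e^{-z\xi}\xi^x\,d\xi=g(x)\,z^{-x-1},\qquad g(x)=\frac{(1-e^{-2\pi\mathrm ix})\Gamma(x+1)}{\Gamma(s)} .$$
The function $g$ is entire, so the formula also holds for matrices $x$. Put $B_\alpha=s-1-L_\alpha$, which has rational eigenvalues. For $t\in\Sigma$, Watson's lemma gives
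$$Y_{\nu,\alpha}\,e^{zv_\alpha}z^{-B_\alpha}\ \sim\ \hat G_\alpha:=\sum_{k\ge-N}F_{\alpha,k}(t)\,g(L_\alpha+k)\,z^{-k}\tag{7}$$
in the required sector. The series does not depend on $\nu$.

The expansion is locally uniform on $\Sigma$. To see this, subtract from $F_\alpha$ its terms of order less than $k$, with $k$ large. By Cauchy's estimates the remainder is $O(|\xi|^k)$ near $0$, locally uniformly on $\Sigma$. For this remainder the contour can be collapsed onto the two rays, where the growth is uniformly polynomial.

We have $\operatorname{tr}\mu=0$, $\operatorname{tr}U=\operatorname{tr}\Lambda$ and $d\operatorname{tr}U=\operatorname{tr}C$. Liouville's formula therefore gives
$$\det Y_\nu=\text{const}_\nu\cdot e^{-z\operatorname{tr}\Lambda}.\tag{8}$$

**Comparison with $q$.** At $t=q$, the contour $\mathcal H(0)$ deforms into $\sum_{i\in I_a}\mathcal H_i$. Lemmas 2 and 3(2) give $Y_0=Y^q_0$.

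By (7) and (8), $\det\hat G=\text{const}_0\cdot z^{-\operatorname{tr}B}$ on $\Sigma$, with $\text{const}_0\neq0$. So $\hat G$ is invertible, and then every $Y_\nu$ is a fundamental solution. This proves (1).

In the same way, $\mathcal H(\nu\pi)$ deforms into contours around parallel rays issuing from the $u_i$ with $i\in I_a$. So the columns of $Y_{\nu,\alpha}$ are linear combinations of the $y_{\nu,i}$ with $i\in I_a$. Hence $Y_\nu=Y_\nu^qK_\nu^{-1}$, with $K_\nu=K_\nu^\circ$ constant and $K_0=I$.

At $t=p$, on the ray $\arg z=\nu\pi+\pi/2$, part (1) gives
$$z^Be^{-z\Lambda}\,\mathbb S^{(\nu)}\,e^{z\Lambda}z^{-B}=I+O(|z|^{-k})\quad\text{for all }k .$$
The matrix $\Lambda(p)$ is scalar on each block $I_a$, so $(\mathbb S^{(\nu)})^\circ=I$. Taking block diagonal parts in $\mathbb S^{(\nu)}=K_\nu S^{(\nu)}K_{\nu+1}^{-1}$ proves (2).

**Formal monodromy.** The integral formula gives $Y_2(e^{2\pi\mathrm i}z)=Y_0(z)e^{2\pi\mathrm iB}$. By equation (3), the left side also equals $Y_0(z)K_2^{-1}$. Since $S$ is triangular and the $I_a$ are intervals, $K_2=S^\circ(S^\circ)^{-T}$. So $e^{2\pi\mathrm iB}=(S^\circ)^T(S^\circ)^{-1}$. Together with Lemma 3(2), this proves part (3).

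**The point $z=0$.** Let $\Xi$ solve $d_t\Xi=-zC\,\Xi$ with $\Xi(z,p)=I$. It is entire in $z$, and $\Xi(0,t)=I$. Take a Levelt solution $Y_L(z,p)$ at $p$. Its extension to a solution of (2) is $\Xi(z,t)Y_L(z,p)$, which is in Levelt form with the same exponents. Since $Y_0=Y_0^q$, part (4) follows. ∎

## 4. Proof of Theorem B

By Lemma 3(2), every connected component of the graph lies in a single $J_\alpha$. Let $J\subset J_\alpha\subset I_a$ be a component. We show that $J=J_\alpha$ by constructing an idempotent on $W$.

The $J\times J$ minor of $Q$ is non-zero, so
$$V=\operatorname{span}(\phi_j)_{j\in J}\ \oplus\ \bigcap_{j\in J}\ker\ell_j .$$
Let $\varpi$ be the projection onto the first summand.

For $i\in J$, the operator $T_i$ preserves the first summand and fixes the second. For $i\in I_a\setminus J$, we have $Q_{ij}=Q_{ji}=0$ for all $j\in J$. Then $\phi_i$ lies in the second summand, and $T_i$ fixes the first summand and preserves the second. So $\varpi$ commutes with every $T_i$, $i\in I_a$.

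Define a matrix function $\mathcal P$ by $\mathcal P(\lambda,t)\phi(\lambda,t)=(\varpi\phi)(\lambda,t)$ for all $\phi\in V$. By Lemma 3(1), it is single-valued and holomorphic on $(D_a\times W)\setminus\Delta$. Therefore
$$P_J(t)=\frac1{2\pi\mathrm i}\oint_{|\lambda-c_a|=3\rho}\mathcal P(\lambda,t)\,(\lambda-U(t))^{-1}\,d\lambda\tag{9}$$
is holomorphic on all of $W$.

We evaluate (9) for $t$ near $q$. Since $\varpi$ commutes with $T_i$, its matrix in the basis (6) is block diagonal, with blocks of sizes $1$ and $n-1$. Hence $\mathcal P=H_i\varpi H_i^{-1}$ is holomorphic at $u_i$. Moreover $\mathcal P(u_i)f_i$ equals $f_i$ if $i\in J$, and $0$ otherwise. The residue theorem gives $P_J=\sum_{i\in J}\Pi_i$ near $q$.

By the identity theorem, $P_J$ is multiplication by an idempotent vector field on $W$, and $P_JP_\alpha=P_J$. The rank of $P_J$ is constant, equal to $|J|$. The only non-zero idempotent of the local algebra $A^{(\alpha)}$ is its unit. So $|J|=n_\alpha$ and $J=J_\alpha$.

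Finally, $p$ is semisimple exactly when all $J_\alpha$ are singletons, that is, when $S^\circ=I$. Since $S^\circ$ is unitriangular, this is equivalent to $(S^\circ)^T(S^\circ)^{-1}=I$. ∎

## 5. Proof of Theorem C

Fix $\alpha$ and put $c=v_\alpha(p)=c_a$.

**Step 1: the formal monodromy has finite order.** On $M_\alpha$ we have $\operatorname{Lie}_{E'_\alpha}(\circ)=\circ$. So the time $2\pi\mathrm i$ flow of $E'_\alpha$ is an automorphism of the germ of $F$-manifold $(M_\alpha,p_\alpha)$. A generically semisimple germ of $F$-manifold has a finite automorphism group [He, Thm. 4.14]. Let $h$ be the order of this automorphism.

The flow in imaginary time is then a local circle action. By averaging, it is linear and diagonal in suitable coordinates. In §2.1 we choose $W_\alpha$ to be an invariant ball in these coordinates.

The flow at time $\mathrm i\tau$ multiplies $u-c$ by $e^{\mathrm i\tau}$, for each root $u$ of $\chi_\alpha$. So
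$$\tau\cdot(\lambda,t)=\bigl(c+e^{\mathrm i\tau}(\lambda-c),\ \exp(\mathrm i\tau E'_\alpha)\,t\bigr),\qquad\tau\in\mathbb R/2\pi h\mathbb Z,$$
is a circle action on $(D_a\times W)\setminus\Delta_\alpha$.

The orbits of a circle action represent a central element of the fundamental group. Over $t=p$, an orbit is a circle around $c$ traversed $h$ times. By Lemma 3(3), $e^{2\pi\mathrm ihL_\alpha}$ therefore represents an operator on $V_\alpha$ that commutes with all $T_i$, $i\in J_\alpha$. Each of these $\phi_i$ is an eigenvector of it.

Hence $L_\alpha$ and $B_\alpha$ are diagonalizable. Their eigenvalues are rational, so $e^{2\pi\mathrm iB_\alpha}$ has finite order.

**Step 2: the spectrum of $\mu_\alpha:=P_\alpha\mu|_{A^{(\alpha)}}$.** Let $\mathcal W$ be the linear part of $E'_\alpha$ on $A^{(\alpha)}$. Differentiate $E'_\alpha=(U-c)e_\alpha$ at $p$ in a direction $X\in A^{(\alpha)}$, and apply $P_\alpha$. Using (1) and $P_\alpha(U-c)=0$ at $p$, we get
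$$\mathcal WX=X+X\circ\mu e_\alpha-\mu_\alpha X .$$

The flow of $E'_\alpha$ rescales the multiplication, so $\mathcal W$ preserves the powers of the maximal ideal of $A^{(\alpha)}$. On the associated graded space, multiplication by $\mu e_\alpha$ is a scalar. Thus the eigenvalues of $\mu_\alpha$ are $\text{const}-w_{\alpha,j}$.

The operator $\mu_\alpha$ is skew for the non-degenerate form $\eta|_{A^{(\alpha)}}$. So the constant is $\bar w_\alpha$, and
$$\text{the weights }w_{\alpha,j},\text{ with multiplicities, are symmetric about }\bar w_\alpha.\tag{10}$$

**Step 3: formal splitting.** Let $1_\alpha$ be the coordinate projector onto the positions $J_\alpha$, and put $\hat P_\alpha=\hat G\,1_\alpha\hat G^{-1}$. We claim that $\hat P_\alpha=P_\alpha+O(z^{-1})$ on $Z$. The coefficients are holomorphic, so it suffices to check this on the dense subset where the $v_\beta$ are distinct.

At such a point, the splitting lemma [Wa, §11] gives a formal gauge transformation $H=I+O(z^{-1})$ after which the coefficient of the $z$-equation commutes with every $P_\beta$. Let $\beta\ne\alpha$. A leading coefficient of $P_\beta H^{-1}\hat G_\alpha$ would be killed by $U-v_\alpha$, which is invertible on $\operatorname{im}P_\beta$. So $P_\beta H^{-1}\hat G_\alpha=0$. This gives $\hat P_\alpha=HP_\alpha H^{-1}$ and proves the claim.

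**Step 4: normalization at $p$.** At $p$, put $H=\sum_\beta\hat P_\beta P_\beta=I+H_1z^{-1}+\cdots$. Then $H^{-1}\hat P_\alpha H=P_\alpha$, so the columns of $H^{-1}\hat G_\alpha$ take values in $A^{(\alpha)}$.

The gauge transformation $H$ changes the coefficient of the $z$-equation into
$$-U+(\mu-[U,H_1])z^{-1}+O(z^{-2}).$$
Since $P_\alpha[U,H_1]P_\alpha=0$, the matrix $H^{-1}\hat G_\alpha z^{B_\alpha}$ is a formal fundamental solution of
$$y'=\bigl(\mu_\alpha z^{-1}+O(z^{-2})\bigr)y\qquad\text{on }A^{(\alpha)}.$$

This system has a formal solution in Levelt form $\hat G'z^{B'_\alpha}z^{N'}$. Here $\hat G'$ is an invertible power series, $B'_\alpha$ is diagonal with the eigenvalues of $\mu_\alpha$, and $N'$ is nilpotent and commutes with $e^{2\pi\mathrm iB'_\alpha}$. Step 1 forces $N'=0$.

So $H^{-1}\hat G_\alpha z^{B_\alpha}R_\alpha=\hat G'z^{B'_\alpha}$ for a constant invertible $R_\alpha$. It follows that $z^{B_\alpha}R_\alpha z^{-B'_\alpha}$ is a Laurent polynomial. For all $t$, replace
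$$Y_{\nu,\alpha},\quad B_\alpha,\quad\hat G_\alpha\qquad\text{by}\qquad Y_{\nu,\alpha}R_\alpha,\quad B'_\alpha,\quad\hat G_\alpha z^{B_\alpha}R_\alpha z^{-B'_\alpha}.$$
Theorem A(1) still holds. Now $\hat G_\alpha(z,p)$ is a power series whose constant term is a basis of $A^{(\alpha)}$.

**Step 5: propagation along $Z$.** Locally uniform expansions can be differentiated along $Z$, so
$$e_\beta(\hat G_\alpha)=-z(P_\beta-\delta_{\alpha\beta})\hat G_\alpha .$$
Let $G_*$ be the coefficient of the highest power of $z$ that occurs in $\hat G_\alpha|_Z$. The equation gives $G_*=P_\alpha G_*$ and $P_\alpha\,dG_*=0$. Hence $dG_*=(dP_\alpha)G_*$, and $G_*$ has constant rank on $Z$.

In particular $G_*(p)\ne0$. By Step 4, $G_*$ is the coefficient of $z^0$ and has rank $n_\alpha$. Its columns are thus a basis of $\operatorname{im}P_\alpha$ at every point of $Z$. So $\hat G|_Z$ is an invertible power series. ∎

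## 6. Proof of Theorem D

**Part (1).** Choose $p$ generic, so that near $p$ the caustic is smooth and the number of local factors is constant on it. A non-empty caustic is a hypersurface [He, Prop. 2.6]. So each factor of dimension at least two contributes its own hypersurface to $\mathcal K$. By smoothness there is exactly one such factor $M_1$, of dimension $k\ge2$.

We work on $M_1$. Write $v=v_1$ and $c=v(p)$, and let $x=0$ be a reduced equation of its caustic. On $\{x=0\}$ the algebra is local and $U$ is diagonalizable, so $E=ve$ there. Hence
$$E'=E-ce=(v-c)e+xX$$
for a holomorphic vector field $X$ with $\operatorname{tr}(X\circ)=0$.

The flows of $e$ and $E$ preserve the caustic, and $e(v)=1$. So the weights of $E'$ are
$$1,\qquad w:=X(x)(p),\qquad\text{and }0\text{ repeated }k-2\text{ times}.$$

Consider $\sigma=\operatorname{tr}\bigl((U-v)^2\bigr)=x^2\operatorname{tr}\bigl((X\circ)^2\bigr)$. At semisimple points $\sigma=\sum(u_i-v)^2$. So $\sigma\not\equiv0$ and $E'(\sigma)=2\sigma$.

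On $\{x=0\}$ the operator $X\circ$ has trace zero and a single eigenvalue, so it is nilpotent. Thus $\sigma=x^m\sigma_0$ with $m\ge3$, and $\sigma_0(p)\ne0$ for generic $p$. Evaluating $E'(\sigma)/\sigma$ at $p$ gives $w=2/m\in(0,1)$.

If $k=2$, then $M_1=I_2(m)$ by the classification of two-dimensional germs [He, Thm. 4.7].

If $k\ge3$, the smallest weight has multiplicity $k-2$ and the largest has multiplicity one. By (10), $k=3$ and $w=\frac12$. Theorem C gives the exponents $-\frac12,0,\frac12$.

By Theorem A(3), $S_1^TS_1^{-1}$ is then conjugate to $\operatorname{diag}(-1,1,-1)$. So $S_1+S_1^T$ has rank one. It is symmetric with diagonal entries $2$, hence equals $(2\epsilon_i\epsilon_j)$ with $\epsilon_i=\pm1$. Changing the signs of the $f_i$ gives the stated matrix.

**Part (2).** We use the following case of the construction theorem of Hertling and Manin [HM, Thm. 4.5], written in our sign conventions.

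> Let $C_1(x)$ and $U(x)$ be commuting, $\eta$-symmetric endomorphisms of $\mathbb C^k$, $k\geq 2$, holomorphic near $x=0$. Let $\mu$ be constant and $\eta$-skew, with $U'=C_1+[C_1,\mu]$. Let $b_0$ be an eigenvector of $\mu$ that is cyclic for $C_1(0)$. Then $(\mathbb C^k,0)$ carries a Dubrovin–Frobenius structure with metric $\eta$, unit $b_0$ and grading operator $\mu$, and there is a curve $\iota(x)$ through $0$ along which $\iota'(x)\circ=C_1(x)$ and $E\circ=U(x)$.

Take integers $r\ge k\ge3$ and put $\delta=r/(k+r)$. On a basis $b_0,\dots,b_{k-1}$ define $\eta(b_i,b_j)=1$ if $i+j=k-1$, and $0$ otherwise. Put
$$C_1b_j=b_{j+1}\ \ (j<k-1),\qquad C_1b_{k-1}=x^rb_0,$$
$$U=(1-\delta)\,x\,C_1,\qquad \mu b_j=\delta\bigl(j-\tfrac{k-1}2\bigr)b_j .$$

The equation $U'=C_1+[C_1,\mu]$ is immediate on $b_j$ for $j<k-1$. On $b_{k-1}$ it reads $(1-\delta)(r+1)=1+\delta(k-1)$, which holds. The resulting manifold is generically semisimple, because $U(x)$ has simple spectrum for $x\ne0$.

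Since $E(0)=U(0)b_0=0$, in the flat coordinates dual to the $b_j$ we have
$$E=\sum_j(1-j\delta)\,t_j\,b_j .$$
The structure constants $c_{ij}^h$ do not depend on $t_0$, and they satisfy $E(c_{ij}^h)=\delta(i+j-h)\,c_{ij}^h$.

Because $\delta\ge\frac12$, the variables $t_2,\dots,t_{k-1}$ have non-positive weights. So on the hypersurface $t_1=0$ we have $c_{ij}^h=0$ whenever $h<i+j$. There $b_1,\dots,b_{k-1}$ span a nilpotent ideal, and the algebra is local.

On this hypersurface, the nilpotent part of $U$ is multiplication by $\sum_{j\ge2}(1-j\delta)t_jb_j$. It vanishes if $k=r=3$, which realizes the case $k=3$ of part (1). It is generically non-zero if $r>k$. ∎

The case $k=r=3$ has weights $1,\frac12,0$ and belongs to Dubrovin's family attached to the Chazy equation [Du].
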